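\documentclass{article}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bT}{{\bf T}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cU}{{\cal U}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{Twistor functions and non-algebraic quadrature domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A bounded domain $\Omega\subset\bR^{n}$ is a {\it quadrature domain} if there is a distribution $\mu$, supported at finitely many points of $\Omega$, such that
\begin{equation}\label{eq:quad}
\int_{\Omega}h=\mu(h)
\end{equation}
for every integrable harmonic function $h$ on $\Omega$. The first example is a ball. Others arise in Hele-Shaw flows fed by point sources \cite{Ri}, in the inverse problem of potential theory, and as scaling limits of aggregation models on a lattice \cite{LP}. In the plane the theory rests on a result of Aharonov and Shapiro \cite{AS}, refined by Gustafsson \cite{G}: the boundary of a quadrature domain lies in an algebraic curve.

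Shapiro \cite{Sh} asked whether the boundary is also algebraic in higher dimensions, and Lundberg \cite{L} conjectured that there are counterexamples for every $n\geq3$. Karp \cite{Ka} had obtained algebraic examples in $\bR^{4}$ by rotating planar ones. Eremenko and Lundberg \cite{EL} proved the conjecture for $n=4$, using elliptic integrals; see also \cite{KL}. Their domains are axially symmetric, and the method depends on a reduction to function theory in the plane which is special to four dimensions. As far as we know no other dimension has been settled.

In this note we prove the conjecture for all $n\geq 3$, and show that non-algebraic boundaries are the typical ones. One computation in the proof follows Donaldson's construction of multivalued harmonic functions \cite{D}. He solves a boundary value problem in a half-space by Whittaker's integral, with an integrand whose singular curve in twistor space is dual to the singular set of the problem, and then extracts the normal derivative from that integrand. We do the same with an imaginary circle in place of his real ellipse. The normal derivative turns out to be transcendental, and it governs the second-order response of any quadrature domain to a point mass added near its boundary.

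Call a quadrature domain {\it smooth} if its boundary is a connected real-analytic hypersurface, with the domain on one side. Call it {\it algebraic} if a non-zero polynomial vanishes on the boundary. If a smooth domain is not algebraic then, by analytic continuation, no open piece of its boundary lies in an algebraic hypersurface.

\begin{thm}
Let $\Omega_{0}\subset\bR^{3}$ be a smooth quadrature domain with distribution $\mu_{0}$. For each $a\in\Omega_{0}$ there is an analytic family of smooth quadrature domains $\Omega_{\epsilon}$, defined for small $\epsilon$, with distributions $\mu_{0}+\epsilon\delta_{a}$. For almost every $a$, only countably many of the $\Omega_{\epsilon}$ are algebraic.
\end{thm}

\begin{thm}
Theorem 1 holds in $\bR^{n}$ for every odd $n\geq 5$. For even $n\geq4$ it holds with $\delta_{a}+\delta_{b}$ in place of $\delta_{a}$, for almost every pair $(a,b)\in\Omega_{0}\times\Omega_{0}$.
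\end{thm}

Taking $\Omega_{0}$ to be a ball gives the conjecture. In Section 4 we also deduce that almost every pair of overlapping balls in $\bR^{3}$ merges into a non-algebraic domain. The corresponding domain in the plane is bounded by a quartic curve.

{\bf Remark.} \ The proof does not locate the exceptional parameters, so it does not certify any individual value of $\epsilon$. Nor does it decide whether the ball is the only smooth algebraic quadrature domain in $\bR^{3}$.

\section{Background}

Whittaker's formula \cite{WW} produces harmonic functions on $\bR^{3}$ by averaging functions of $\theta$ and
$$u=Z+i(X\cos\theta+Y\sin\theta)$$
over $\theta$. In Hitchin's interpretation \cite{H}, $(e^{i\theta},u)$ are co-ordinates on the twistor space $\bT$. This can be regarded as the space of planes in $\bC^{3}$ with null normal vector, called {\it special} planes in \cite{D}. We need the rotationally invariant case. If $h$ is harmonic near the origin and depends only on $Z$ and $r=\sqrt{X^{2}+Y^{2}}$ then
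\begin{equation}\label{eq:W}
h=\frac{1}{\pi}\int_{0}^{\pi}F(Z+ir\cos\theta)\,d\theta,
\end{equation}
where the {\it twistor function} $F$ is the holomorphic extension of $u\mapsto h(0,0,u)$. Indeed the two sides are invariant harmonic functions which agree on the axis.

Let $E$ be the fundamental solution in $\bR^{n}$, $n\geq3$, with $-\Delta E=\delta_{0}$. Write $U^{\mu}=E*\mu$, and write $U^{\Omega}$ for the potential of Lebesgue measure on $\Omega$. For a domain with smooth boundary, (\ref{eq:quad}) is equivalent to $U^{\Omega}=U^{\mu}$ outside $\Omega$; see \cite{Sh}. We write $P_{a}$ for the Poisson kernel of a domain at the point $a$. The Dirichlet-to-Neumann operator $\Lambda$ takes a function on the boundary to the outward normal derivative of its bounded harmonic extension.

A real-analytic function $f$ on a ball is {\it algebraic of degree at most $D$} if $G(y,f(y))=0$ for some non-zero polynomial $G$ of degree at most $D$. Algebraic functions form an integral domain, closed under differentiation. A real-analytic root of a non-zero polynomial over this domain again belongs to it. We use three further facts.
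\begin{enumerate}
\item A pointwise limit of algebraic functions of degree at most $D$ satisfies an equation of degree at most $D$. (Normalise the coefficients of $G$ and pass to a subsequence.)
\item The restriction of an algebraic function to a line is algebraic. (Divide $G$ by the largest possible power of a co-ordinate, set that co-ordinate to zero, and repeat.)
\item No continuation of an algebraic function of one variable has the form $M(s)+A(s)\log(s-s_{0})$ with $M,A$ meromorphic at $s_{0}$ and $A\not\equiv0$, since this has infinitely many branches.
\end{enumerate}

\begin{lem}\label{lem:det}
Let $e_{1}(p,\cdot),\dots,e_{N}(p,\cdot)$ be functions on a set $T$, with $e_{i}(p,t)$ real-analytic in a parameter $p$ belonging to a connected manifold. The set of $p$ for which they are linearly dependent is an analytic subset, so it is everything or has measure zero. If $p$ ranges over an interval containing $0$ then this set is either discrete or everything. In the second case there is a non-trivial linear relation whose coefficients are convergent power series in $p$.
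\end{lem}

The set in question is the common zero set of the determinants $\det e_{i}(p,t_{j})$, for $t_{1},\dots,t_{N}\in T$. If these vanish identically then the vectors $(e_{i}(\cdot,t))_{i}$ lie in a hyperplane over the field of meromorphic germs at $0$. Clearing denominators gives the last statement.

\section{Proof of Theorem 1}

We begin in the half-space $Z>0$ of $\bR^{3}$, with boundary values $(c+r^{2})^{-1}$ where $c>0$. These have a pole along the imaginary circle $Z=0$, $r^{2}=-c$. The special planes tangent to that circle form the curve $Q=0$ in $\bT$, where
$$Q(u)=c-u^{2},$$
so this is where the twistor function should be singular.

\begin{prop}\label{prop:half}
For each integer $m\geq1$ there is a constant $C_{m}>0$ such that, on the boundary of the half-space,
\begin{equation}\label{eq:hyp}
\Lambda\,(1+r^{2})^{-m}=C_{m}\ {}_{2}F_{1}\left(m+{\textstyle\frac12},{\textstyle\frac32};1;-r^{2}\right).
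\end{equation}
This function is not algebraic.
\end{prop}

Let $h$ be the bounded harmonic extension of $(c+r^{2})^{-1}$. Since the boundary values are analytic, $h$ continues across the plane. For $0<u<\sqrt{c}$, Poisson's formula and the substitution $v^{2}=r^{2}+u^{2}$ give
$$F(u)=\int_{0}^{\infty}\frac{u\,r\,dr}{(c+r^{2})(r^{2}+u^{2})^{3/2}}=u\int_{u}^{\infty}\frac{dv}{v^{2}(v^{2}+Q)},$$
that is,
\begin{equation}\label{eq:F}
F(u)=Q^{-1}+u\,Q^{-3/2}\left(\tan^{-1}(u/\sqrt{Q})-\frac{\pi}{2}\right).
\end{equation}
Now differentiate (\ref{eq:W}) in $Z$ and set $Z=0$. The even part of $F$ has odd derivative, so it contributes nothing. The odd part is $-\frac{\pi}{2}uQ^{-3/2}$. Hence, for small $r$,
$$\Lambda\,(c+r^{2})^{-1}=\frac12\int_{0}^{\pi}\frac{d}{du}\left(uQ^{-3/2}\right)\Big\vert_{u=ir\cos\theta}\,d\theta.$$
Differentiating $m-1$ times in $c$, and then putting $c=1$, shows that $\Lambda(1+r^{2})^{-m}$ is a positive multiple of
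\begin{equation}\label{eq:period}
\frac1\pi\int_{0}^{\pi}\frac{d}{du}\left(u\,(1-u^{2})^{-m-1/2}\right)\Big\vert_{u=ir\cos\theta}\,d\theta.
\end{equation}
Write $(x)_{l}=x(x+1)\cdots(x+l-1)$. The coefficient of $u^{2l}$ in the integrand is $(2l+1)(m+\frac12)_{l}/l!$, and the mean of $\cos^{2l}\theta$ is $(\frac12)_{l}/l!$. Since $(2l+1)(\frac12)_{l}=(\frac32)_{l}$ we obtain (\ref{eq:hyp}) for small $r$, and then for all $r$ by analyticity. (Formula (\ref{eq:hyp}) is also a case of the general results of \cite{DKK}.)

For the last assertion we use a classical connection formula \cite[15.3.12]{AbS}. Suppose that $\alpha,\beta$ are not integers, that $\gamma>0$ and that $\alpha+\beta-\gamma$ is a positive integer. Then near $z=1$
\begin{equation}\label{eq:log}
{}_{2}F_{1}(\alpha,\beta;\gamma;z)=M(z)+A(z)\log(1-z),
\end{equation}
with $M$ meromorphic, $A$ holomorphic and $A(1)\neq0$. In our case $\alpha+\beta-\gamma=m+1$, so the Proposition follows from facts 2 and 3 above.

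\

The remaining steps work in any dimension $n\geq3$. Let $\Omega_{0}$ be a bounded domain whose boundary $S$ is a connected real-analytic hypersurface, with outward normal $\nu$. Fix a H\"older exponent $\alpha\in(0,1)$. For small $\eta\in C^{2,\alpha}(S)$ let $\Omega(\eta)$ be the domain bounded by the image of
$$\Phi_{\eta}(x)=x+\eta(x)\nu(x).$$
Fix a compact set $K\subset\Omega_{0}$. Let $\cH$ be the Banach space of bounded harmonic functions on $\bR^{n}\setminus K$ which tend to zero at infinity. The next lemma is a form of the classical local solvability of the inverse potential problem (compare \cite{I}). We include a proof because we need analytic dependence on the data.

\begin{lem}\label{lem:ift}
Suppose that $U^{\Omega_{0}}$ agrees outside $\Omega_{0}$ with some $U_{0}\in\cH$. Then there is a real-analytic map $U\mapsto\eta(U)$, from a neighbourhood of $U_{0}$ in $\cH$ to $C^{2,\alpha}(S)$, such that $\eta(U_{0})=0$ and $U^{\Omega(\eta(U))}=U$ outside $\Omega(\eta(U))$. The boundaries of these domains are real-analytic.
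\end{lem}

Define
$$\cF(\eta,U)=\nu\cdot\left(\nabla U^{\Omega(\eta)}-\nabla U\right)\circ\Phi_{\eta}.$$
By the divergence theorem, $-\nabla U^{\Omega(\eta)}$ is the single layer potential of the unit normal of $\partial\Omega(\eta)$. Lanza de Cristoforis and Rossi \cite{LR} prove that the boundary values of a single layer potential, pulled back to $S$, depend real-analytically in $C^{2,\alpha}$ on the embedding in $C^{2,\alpha}$ and the density in $C^{1,\alpha}$. So $\cF$ is a real-analytic map into $C^{2,\alpha}(S)$, and $\cF(0,U_{0})=0$.

To find its derivative in $\eta$ take $\zeta>0$ and a small $t>0$. The points $\Phi_{t\zeta}(x)$ lie outside $\Omega_{0}$, where $U^{\Omega_{0}}=U_{0}$. Thus $\cF(t\zeta,U_{0})$ is the $\nu$-derivative of the potential of the shell $\Omega(t\zeta)\setminus\Omega_{0}$, taken on its outer face. The shell is a superposition of the layers $\Phi_{s\zeta}(S)$, $0<s<t$. Dividing by $t$ and letting $t\to0$, we get the exterior normal derivative of the single layer potential on $S$ with density $\zeta$. By linearity this is the derivative of $\cF$ in every direction $\zeta$. It is the operator of the exterior Neumann problem, which is invertible on $C^{2,\alpha}(S)$ because $n\geq3$ and the exterior is connected. The analytic implicit function theorem gives $\eta(U)$ with $\cF(\eta(U),U)=0$.

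The function $\phi=U-U^{\Omega(\eta(U))}$ is harmonic outside $\Omega(\eta(U))$ and tends to zero at infinity. Its derivative in a transverse direction vanishes along the boundary, so by Hopf's lemma $\phi=0$ outside. Just inside the boundary we have $\Delta\phi=1$, with $\phi=\vert\nabla\phi\vert=0$ on the boundary. Schauder estimates make $\phi$ of class $C^{2,\alpha}$ up to the boundary, and the theorem of Kinderlehrer and Nirenberg \cite{KN} then shows that the boundary is analytic. This proves the Lemma.

\

Now let $\Omega_{0}$ be a smooth quadrature domain. Let $\sigma$ be $\delta_{a}$ or $\delta_{a}+\delta_{b}$, and correspondingly let $P$ be $P_{a}$ or $P_{a}+P_{b}$. Choose $K$ to contain the supports of $\mu_{0}$ and $\sigma$ in its interior, and apply Lemma \ref{lem:ift} to $U^{\mu_{0}+\epsilon\sigma}$. We get smooth quadrature domains $\Omega_{\epsilon}=\Omega(\eta)$, with
$$\eta=\epsilon\eta_{1}+\epsilon^{2}\eta_{2}+\dots$$
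convergent for small $\epsilon$. This is the family in the Theorem.

\begin{lem}\label{lem:exp}
With $H={\rm div}\,\nu$, we have $\eta_{1}=P$ and $\eta_{2}=-\frac12(\Lambda+H)P^{2}$.
\end{lem}

Let $h$ be harmonic near $\overline{\Omega}_{0}$. At the point $x+\rho\nu(x)$ the volume element is $(1+H\rho+O(\rho^{2}))\,d\rho\,dS$, so
$$\epsilon\,\sigma(h)=\int_{\Omega_{\epsilon}}h-\int_{\Omega_{0}}h=\int_{S}\left(\eta\,h+\frac{\eta^{2}}{2}(\Lambda h+Hh)\right)+O(\epsilon^{3}).$$
Such functions $h$ are dense in $C(S)$ and $\Lambda$ is symmetric, so the Lemma follows by comparing powers of $\epsilon$. Note that $\eta_{1}$ and $\eta_{2}$ are real-analytic on $S$, by elliptic regularity.

\

Take Euclidean co-ordinates $(y,Z)\in\bR^{n-1}\times\bR$ in which $\Omega_{0}$ is given near the origin by $Z>\gamma(y)$, with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. We regard functions on $S$ as functions of $y$ in a fixed small ball, through $x(y)=(y,\gamma(y))$.

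\begin{lem}\label{lem:alg}
If $\Omega_{\epsilon}$ is algebraic for uncountably many $\epsilon$ then $\Lambda(P^{2})$ is an algebraic function of $y$.
\end{lem}

Uncountably many of the boundaries satisfy an equation of degree at most some fixed $d$. Apply Lemma \ref{lem:det} to the monomials of degree at most $d$, composed with $\Phi_{\eta}$. This gives a non-zero polynomial $G(\epsilon,\cdot)$ on $\bR^{n}$, with power series in $\epsilon$ as coefficients, such that
$$G\left(\epsilon,\,x+\eta(\epsilon,x)\nu(x)\right)=0\ \ \ \ (x\in S).$$
Dividing by a power of $\epsilon$, we may assume that $G(0,\cdot)\neq0$. Then $\gamma$ is algebraic, and hence so are $\nu$ and $H$.

Let $\cA$ be the ring of real-analytic algebraic functions of $y$. Suppose that $j\in\{1,2\}$ and that $\eta_{i}\in\cA$ for $i<j$. Consider
$$G\Big(\epsilon,\ x+\Big(\sum_{i<j}\epsilon^{i}\eta_{i}+\epsilon^{j}Y\Big)\nu\Big)$$
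as a polynomial in an indeterminate $Y$, with coefficients in $\cA[[\epsilon]]$. It is non-zero, because the normals to a piece of $S$ fill out an open subset of $\bR^{n}$. It has a root $Y=\eta_{j}+O(\epsilon)$. Divide by the highest power of $\epsilon$ common to all the coefficients and set $\epsilon=0$. The result is a non-trivial equation for $\eta_{j}$ over $\cA$, so $\eta_{j}\in\cA$. Thus $\eta_{1},\eta_{2}\in\cA$, and Lemma \ref{lem:exp} gives $\Lambda(P^{2})\in\cA$.

\

Call the point $a$, or the pair $(a,b)$, {\it exceptional} if $\Lambda(P^{2})$ is an algebraic function of $y$. For $\xi\in\bR^{n-1}$ put
$$\Pi_{\xi}(y)=(1+\vert y-\xi\vert^{2})^{-n/2}.$$
Up to a constant factor this is the Poisson kernel of the half-space at $(\xi,1)$.

\begin{lem}\label{lem:blow}
If the exceptional points have positive measure in $\Omega_{0}$ then the function $\Lambda(\Pi_{0}^{2})$, formed in the half-space, is algebraic. If the exceptional pairs have positive measure in $\Omega_{0}\times\Omega_{0}$ then $\Lambda\left((\Pi_{\xi}+\Pi_{-\xi})^{2}\right)$ is algebraic for every $\xi$.
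\end{lem}

Consider the first statement, and write $f_{a}=\Lambda(P_{a}^{2})$. The map $a\mapsto P_{a}$ is harmonic with values in $C^{2,\alpha}(S)$, so $f_{a}(y)$ is analytic in $a\in\Omega_{0}$. For some $D$, the set of $a$ for which $f_{a}$ is algebraic of degree at most $D$ has positive measure. Lemma \ref{lem:det}, applied to the monomials in $(y,f_{a}(y))$, shows that this set is the whole of $\Omega_{0}$.

We may therefore let $a=(0,t)$ approach the boundary. As $t\to0$ the dilated domains $t^{-1}\Omega_{0}$ converge smoothly on compact sets to the half-space. Their Green's functions with pole $(0,1)$ are bounded by the fundamental solution. By Schauder estimates they converge to the Green's function of the half-space, smoothly up to the boundary on compact sets away from the pole. The same estimates bound the Poisson kernels uniformly on the whole boundary, and show that they converge locally smoothly to a multiple of $\Pi_{0}$.

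By the maximum principle, the harmonic extensions of the squares of these kernels are uniformly bounded. So they too converge locally smoothly up to the boundary, and the limit is the unique bounded harmonic extension of the limiting data. Hence
$$t^{2n-1}f_{(0,t)}(ty)\ \longrightarrow\ {\rm const}\cdot\Lambda(\Pi_{0}^{2})(y),$$
with a non-zero constant. The functions on the left are algebraic of degree at most $D$, so the limit is algebraic by fact 1. The second statement is proved in the same way, with $a=t(\xi,1)$ and $b=t(-\xi,1)$.

\

When $n=3$ we have $\Pi_{0}^{2}=(1+r^{2})^{-3}$. By Proposition \ref{prop:half} and Lemma \ref{lem:blow}, almost no point is exceptional. Together with Lemma \ref{lem:alg}, this completes the proof of Theorem 1.

\section{Further discussion and results}

\subsection{Higher dimensions}

By Lemmas \ref{lem:alg} and \ref{lem:blow}, Theorem 2 is a consequence of the following.

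\begin{prop}
In the half-space of $\bR^{n}$, the function $\Lambda(\Pi_{0}^{2})$ is not algebraic when $n\geq 3$ is odd. When $n\geq4$ is even and $\xi$ is a unit vector, $\Lambda\left((\Pi_{\xi}+\Pi_{-\xi})^{2}\right)$ is not algebraic.
\end{prop}

Suppose first that $n=3+2j$. For functions of $Z$ and $w=\vert y\vert^{2}$, the Laplace equation in $\bR^{n}$ is
$$4w\,h_{ww}+2(n-1)h_{w}+h_{ZZ}=0.$$
Differentiation in $w$ takes solutions in dimension $n$ to solutions in dimension $n+2$. Apply $\partial_{w}^{j}$ to the three-dimensional extension of $(1+w)^{-(n-j)}$. The result is bounded, since all derivatives of the data are bounded. So it is a non-zero multiple of the $n$-dimensional extension of $(1+w)^{-n}=\Pi_{0}^{2}$. By (\ref{eq:hyp}), $\Lambda(\Pi_{0}^{2})$ is a non-zero multiple of
$${}_{2}F_{1}\left(n+{\textstyle\frac12},{\textstyle\frac n2};{\textstyle\frac{n-1}{2}};-w\right),$$
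and (\ref{eq:log}) applies again.

Now let $n=2k+2$ with $k\geq1$. Below, $\sim$ means equality up to a non-zero constant factor. The function $(\vert y-b\vert^{2}+(Z+\sqrt c)^{2})^{-k}$ is harmonic, so
$$\Lambda\,(\vert y-b\vert^{2}+c)^{-k}=2k\sqrt{c}\ (\vert y-b\vert^{2}+c)^{-k-1}.$$
Applying $\partial_{c}^{k+2}$ gives $\Lambda(\vert y-b\vert^{2}+c)^{-n}$. In particular $\Lambda(\Pi_{\pm\xi}^{2})$ is rational, and everything depends on the cross term. By the standard integral for a product of two powers,
$$\Pi_{\xi}\Pi_{-\xi}\sim\int_{-1}^{1}(1-\tau^{2})^{k}\left(\vert y-\tau\xi\vert^{2}+2-\tau^{2}\right)^{-n}d\tau.$$
So on the line $y=s\xi$ we have
\begin{equation}\label{eq:cross}
\Lambda(\Pi_{\xi}\Pi_{-\xi})\sim\partial_{c}^{k+2}\Big\vert_{c=2}\int_{-1}^{1}\frac{q(c,\tau)\,d\tau}{(s^{2}+c-2\tau s)^{k+1}},
\end{equation}
where $q(c,\tau)=(1-\tau^{2})^{k}\sqrt{c-\tau^{2}}$.

The integrand has a pole at $\tau_{*}=(s^{2}+c)/2s$. Continue (\ref{eq:cross}) along the circle $\vert s\vert=\sqrt2$ from $s=\sqrt2$ towards $s=1+i$. For $c=2$ the pole then moves along the real axis from $\sqrt2$ to the end point $1$, and $\tau_{*}-1$ has a simple zero at $s=1+i$. Expanding $q$ about $\tau_{*}$, we see that near this point (\ref{eq:cross}) is a meromorphic function plus $A(s)\log(s-1-i)$, where $A$ is given by the residue:
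$$A(s)\sim s^{-k-1}\,\partial_{c}^{k+2}\Big\vert_{c=2}\left[(\partial_{\tau}^{k}q)(c,\tau_{*})\right].$$

It remains to check that $A\not\equiv0$. We have $c-\tau_{*}^{2}=-(s^{2}-c)^{2}/4s^{2}$, so the expression in square brackets is a rational function of $(c,s)$. The most singular term of $\partial_{\tau}^{k}q$ is a non-zero multiple of
$$(1-\tau^{2})^{k}\,\tau^{k}\,(c-\tau^{2})^{1/2-k}.$$
At $(c,s)=(2,\sqrt2)$ we have $\tau_{*}=\sqrt2$, so near that point the bracket has a pole of order exactly $2k-1$ along $c=s^{2}$. Each differentiation in $c$ raises the order by one. Thus $A$ is a rational function with a pole at $s=\sqrt2$, and the Proposition follows from facts 2 and 3.

\subsection{Positive masses}

Let $p$ denote a list of points $a_{1},\dots,a_{N}\in\bR^{n}$, not necessarily distinct, and masses $m_{j}>0$. Put $\mu_{p}=\sum m_{j}\delta_{a_{j}}$. We use the following results of Sakai and of Gustafsson and Sakai; see \cite{GS}.
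\begin{itemize}
\item There is a unique bounded open set $\Omega_{p}$ such that $U^{\mu_{p}}-U^{\Omega_{p}}$ is positive in $\Omega_{p}$ and zero elsewhere. It satisfies (\ref{eq:quad}), grows with the masses, and contains the ball of volume $m_{j}$ about each $a_{j}$.
\item Outside the convex hull of the $a_{j}$ its boundary is a real-analytic hypersurface, which each outward normal ray of the hull meets at most once.
\end{itemize}
The set $\Omega_{p}$ is the {\it smash sum} of these balls, the limit shape found in \cite{LP}. Let $\cU$ be the set of $p$ for which $\Omega_{p}$ contains the convex hull. For such $p$ the boundary is an analytic sphere, so $\Omega_{p}$ is a smooth quadrature domain. When $N=2$, every pair of overlapping balls belongs to $\cU$.

\begin{prop}
Let $n\geq3$. Suppose that $N\geq2$ if $n$ is odd and that $N\geq3$ if $n$ is even. Then $\Omega_{p}$ is non-algebraic for all $p\in\cU$ outside a countable union of proper analytic subsets, and so for almost every $p\in\cU$.
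\end{prop}

Start with $\Omega_{0}=\Omega_{p_{0}}$, where $p_{0}\in\cU$. Apply Lemma \ref{lem:ift} to a nearby positive measure $\mu$ of the same kind, or to $\mu_{p_{0}}$ plus small positive point masses. We claim that the resulting domain $\Omega$ is the smash sum, that is, $\phi=U^{\mu}-U^{\Omega}$ is positive in $\Omega$. The Schauder estimates are uniform, so
$$\phi={\textstyle\frac12}\rho^{2}+O(\rho^{2+\alpha})$$
in a collar of fixed width, where $\rho$ is the distance to $\partial\Omega$. On the rest of $\Omega$, positivity follows from that of the unperturbed function, because $U^{\Omega}$ varies continuously and $U^{\mu}$ is lower semicontinuous in the point and the parameters together. This proves the claim.

Thus $\cU$ is open and $\partial\Omega_{p}$ depends analytically on $p\in\cU$. Also $\cU$ is connected: increasing $m_{1}$ keeps $p$ in $\cU$ and leads to the connected set on which the first ball contains all the $a_{j}$. By Lemma \ref{lem:det}, for each $d$ the parameters for which $\partial\Omega_{p}$ satisfies an equation of degree at most $d$ form an analytic subset of $\cU$. Theorems 1 and 2, with $\Omega_{0}$ a ball and $\epsilon>0$, give a point of $\cU$ outside all these subsets. (Repeat a point if $N$ is larger than needed.) So they are all proper.

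\

If masses of both signs are allowed there is no restriction on the shape.

\begin{prop}
For $n\geq3$, any bounded domain in $\bR^{n}$ with connected real-analytic boundary is a $C^{2,\alpha}$ limit of smooth non-algebraic quadrature domains, whose distributions are finite sums of point masses.
\end{prop}

Call the domain $\Omega_{0}$. By the Cauchy--Kovalevskaya theorem there is a solution of $\Delta\phi=1$ near its boundary with zero Cauchy data. Then $U^{\Omega_{0}}+\phi$ continues the exterior potential harmonically to an inner collar. Multiplying by a cut-off function, we see that the exterior potential is that of a smooth density with compact support in $\Omega_{0}$. Choose $K$ to contain this support in its interior. Riemann sums then approximate the potential in $\cH$, so Lemma \ref{lem:ift} gives smooth quadrature domains converging to $\Omega_{0}$. Theorems 1 and 2 perturb each of them to a non-algebraic one.

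\subsection{Complex geometry}

The function (\ref{eq:F}) is closely related to the $u$-derivative of the integrand in \cite{D}, in the rotationally invariant case. There the singular curve is $u=\pm i$, which is dual to a real circle of branch points. Here it is $u=\pm\sqrt c$, and the constant $\pi/2$ is just what is needed to remove the singularity at $u=+\sqrt{c}$.

The difference between the plane and $\bR^{3}$ can be read off from (\ref{eq:period}). On the contour, $d\theta$ is a constant multiple of $du/\sqrt{r^{2}+u^{2}}$. So the normal derivative is a period of a meromorphic differential on the curve of genus one
$$v^{2}=(1-u^{2})(r^{2}+u^{2}).$$
The ends of the contour reach the singular curve $Q=0$ when $r^{2}=-1$. There this curve of genus one degenerates, and the logarithm in (\ref{eq:log}) is the resulting monodromy. In the plane, the analogue of (\ref{eq:W}) is a sum over the two ends of the contour, with no integral. Rational data then have rational normal derivatives, in agreement with the theorem of Aharonov and Shapiro.

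\end{document}
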